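\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Alg}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathsf e}

\begin{document}

\begin{center}
{\Large\bf Global solutions to the incompressible Oldroyd-B model without damping mechanism: the sharp range of exponents}
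\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Abstract}
\medskip
We prove global existence and uniqueness for the incompressible Oldroyd-B model in $\R^n$ $(n=2,3)$, with neither damping nor diffusion of the stress, for small data whose high frequencies lie in the critical $L^p$ Besov spaces with $p<n+3$. Earlier results required $p\le4$. The low frequencies need not be square integrable, and they may be arbitrarily large in every critical norm. The range of $p$ and the low frequency regularity index are both optimal, up to endpoints, for the Lipschitz bound on the velocity. In particular, for $p>n+3$ the quantity $\int\|\nabla u\|_{L^\infty}dt$ exhibits norm inflation. The proof rests on linear and bilinear space-time estimates for the elastic waves carried by the low frequencies.

\section{Introduction and the main results}

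We study the Cauchy problem in $\R^n$, $n=2,3$, for
\begin{equation}\label{m}
\left\{\begin{aligned}
&\partial_t\tau+u\cdot\nabla\tau+F(\tau,\nabla u)=D(u),\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla\Pi=\dv\tau,\qquad \dv u=0,\\
&(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u=(u^1,\dots,u^n)$, the pressure $\Pi$ and the symmetric elastic stress $\tau$. We write $(\nabla u)_{ik}=\partial_ku^i$, and $D(u)$, $\Omega(u)$ are the symmetric and skew-symmetric parts of this matrix. For a fixed $b\in[-1,1]$,
\[
F(\tau,\nabla u)=\tau\Omega(u)-\Omega(u)\tau+b\big(D(u)\tau+\tau D(u)\big).
\]
The viscosity and the coupling constants have been set equal to one. The momentum equation is always understood as $\partial_tu-\Delta u=\p\dv(\tau-u\otimes u)$, where $\p$ is the Leray projector.

Oldroyd's model \cite{Old} also has a damping term, a positive multiple of $\tau$, in the first equation. With this term, strong solutions were constructed by Guillop\'e and Saut \cite{GS}, and global weak solutions for $b=0$ by Lions and Masmoudi \cite{LM}. Global small solutions in Besov spaces are due to Chemin and Masmoudi \cite{CM} and to Zi, Fang and Zhang \cite{ZFZ}. Without damping, Zhu \cite{Zhu} obtained global small smooth solutions in $\R^3$, and Chen and Hao \cite{CH} reached the critical $L^2$ Besov spaces. Zhai \cite{Zhai} then allowed $L^p$ high frequencies. In his theorem and below, the superscripts $\ell$ and $h$ refer to low and high frequencies.

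\begin{theorem}[\cite{Zhai}]\label{old}
Let $2\le p<4$ if $n=2$, and $2\le p\le4$ if $n=3$. If $\dv u_0=0$ and
\[
\|(u_0,\tau_0)\|^\ell_{\dot B^{\frac n2-1}_{2,1}}+\|u_0\|^h_{\dot B^{\frac np-1}_{p,1}}+\|\tau_0\|^h_{\dot B^{\frac np}_{p,1}}
\]
is small enough, then \eqref{m} has a unique global solution, which keeps this regularity.
\end{theorem}

To our knowledge this is still the largest Besov class in which \eqref{m} is known to be globally well-posed; a recent account of the literature is given in \cite{CFLW}. Some classes of large velocities have been treated for the related Hookean system, which has additional structural constraints: see \cite{JJ} for the torus and \cite{WXYY} for data of small energy.

The closest work on the restriction $p\le4$ concerns the compressible Navier--Stokes equations. For these, Guo, Song and Yang \cite{GSY} reached $p<6$ in $\R^3$ by placing the low frequencies in $\dot B^{7/m-3}_{m,1}$. Their fixed-time wave estimate gives $p<5$, and the rest of the range comes from the divergence form of the equations for density and momentum. The term $F(\tau,\nabla u)$ is not a divergence. Also for compressible fluids, Strichartz estimates were used in \cite{FZZ,Fu} to admit large data.

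Our purpose is to find the admissible exponents for \eqref{m}, at both low and high frequencies. Let $\La=(-\Delta)^{1/2}$ and
\[
\gamma(m)=(n-1)\Big(\frac{n+3}{2m}-1\Big)=
\begin{cases}\frac5{2m}-1,&n=2,\\[2pt] \frac6m-2,&n=3.\end{cases}
\]
Given $p\le r$, we write $\BB^a=\dot B^a_{p,1}\cap\dot B^a_{r,1}$. The choice $r=p$ below gives the usual critical spaces. By Bernstein's inequality, a larger $r$ gives a weaker hypothesis.

\begin{theorem}\label{main}
Let $n=2,3$ and
\[
3\le p<n+3,\qquad p\le r<\infty,\qquad 2\le m<\frac{n+3}2,\qquad \sigma<\gamma(m).
\]
There are $c_0,C>0$ with the following property. If $\dv u_0=0$, $\tau_0$ is symmetric and
\begin{equation}\label{small}
\mathcal E_0:=\|(u_0,\tau_0)\|^\ell_{\dot B^\sigma_{m,1}}+\|u_0\|^h_{\BB^{\frac nr-1}}+\|\tau_0\|^h_{\BB^{\frac nr}}\le c_0,
\end{equation}
then \eqref{m} has a global solution with $(u^h,\tau^h)\in C_b(\R_+;\BB^{\frac nr-1}\times\BB^{\frac nr})$ and
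\begin{gather}
\|(u,\tau)\|^\ell_{\widetilde L^\infty(\dot B^0_{n+3,1})}
+\|u\|^h_{\widetilde L^\infty(\BB^{\frac nr-1})\cap L^1(\BB^{\frac nr+1})}
+\|\tau\|^h_{\widetilde L^\infty(\BB^{\frac nr})}
+\|\La^{-1}\p\dv\tau\|^h_{L^1(\BB^{\frac nr})}\le C\mathcal E_0,\label{bound}\\
\int_0^\infty\|\nabla u\|_{L^\infty}\,dt\le C\mathcal E_0.\label{lip}
\end{gather}
It is the only solution such that, for some $\varrho\in(n,\infty)$ and all $T>0$,
\begin{equation}\label{class}
u\in L^2_T(\dot B^{n/\varrho}_{\varrho,1}),\qquad \nabla u\in L^1_T(\dot B^{n/\varrho}_{\varrho,1}),\qquad \tau\in L^\infty_T(\dot B^{n/\varrho}_{\varrho,1}).
\end{equation}
\end{theorem}

Neither of the thresholds $n+3$ and $\gamma(m)$ can be raised.

\begin{theorem}\label{sharp}
Let $n=2,3$.

{\rm(i)} Let $n+3<p\le\infty$ and $K\ge1$. There is a symmetric $\tau_0\in H^\infty$, with spectrum in $\{7\le|\xi|\le9\}$ and $\|\tau_0\|_{L^p}\le1/K$, such that the solution with data $(0,\tau_0)$ is smooth on some interval $[0,T]$ and
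\[
\int_0^T\|\nabla u\|_{L^\infty}\,dt\ge K.
\]

{\rm(ii)} Let $p,r,m$ be as in Theorem \ref{main} and $\sigma>\gamma(m)$. Then there are no constants $c_0,C>0$ for which \eqref{small} implies \eqref{lip}.
\end{theorem}

\begin{remark}
The data of Theorem \ref{old} are covered by taking $m=2$, $\sigma=\frac n2-1$ and $r=p$, after an embedding if $p<3$. One may also take $\sigma=\frac nm-1$ for every admissible $m$. Thus no $L^2$ assumption is needed.
\end{remark}

\begin{remark}
Since $\gamma(2)>\frac n2-1$, the low frequency condition can be supercritical. Let $V\neq0$ be a divergence free Schwartz field with spectrum in an annulus, and let $u_0=\la^aV(\la x)$, $\tau_0=0$. Theorem \ref{main} applies for small $\la$ if $a>\frac34$ $(n=2)$ or $a>\frac12$ $(n=3)$. For $a<1$, $\|u_0\|_{\dot B^{-1}_{\infty,\infty}}\approx\la^{a-1}\to\infty$ as $\la\to0$.
\end{remark}

\begin{remark}
Let $\hat\psi\in C_c^\infty$ and $u_0=\delta^{1-a}(e_1\partial_2-e_2\partial_1)\big(\psi(x)\sin(x_1/\delta)\big)$. This field has amplitude $\delta^{-a}$. Taking $r$ large, we get a global solution for every $a<1$ and small $\delta$. The norms in Theorem \ref{old} tend to zero only for $a<\frac12$ $(n=2)$ or $a<\frac14$ $(n=3)$.
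\end{remark}

\begin{remark}
The endpoints $p=n+3$ and $\sigma=\gamma(m)$ are left open. Theorem \ref{sharp} concerns the estimate \eqref{lip} and does not assert blow-up. Also, \eqref{bound} controls the low frequencies in a weaker norm than that of the data. Some loss is unavoidable for $m>2$, since the wave group is unbounded on $L^m$.
\end{remark}

\noindent{\bf Scheme of the proof and organization of the paper.}
As in \cite{CH,Zhai}, set $\phi=\La^{-1}\p\dv\tau$. At the linear level $w=(u,\phi)$ solves $\partial_tw=A(D)w$, where
\[
A(\xi)=\begin{pmatrix}-|\xi|^2&|\xi|\\-|\xi|/2&0\end{pmatrix}.
\]
For $\xi\ne0$ both eigenvalues have negative real part. For $|\xi|<\sqrt2$ they are
\[
-\frac{|\xi|^2}2\pm i\omega(\xi),\qquad \omega(\xi)=\frac{|\xi|}{\sqrt2}\sqrt{1-|\xi|^2/2}.
\]
So a solution of frequency $\la\ll1$ behaves as a wave until time $\la^{-2}$. We show that data of unit $L^m$ norm produce a velocity gradient of size at most about $\la^{\gamma(m)}$ in $L^1(\R_+;L^\infty)$. In the plane this uses Wolff's circular maximal theorem. Two high frequency factors in $L^p$ create, through $F$, a low frequency source in $L^{p/2}$. This leads to the condition $\gamma(p/2)>0$, which is $p<n+3$.

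The main difficulty is to close the nonlinear estimates in norms that the wave group does not preserve, while part of the stress does not decay at all. We measure the forcing of the waves instead of the waves themselves, and we prove a bilinear estimate (Lemma \ref{bil}). It exploits the fact that the waves travel through the non-decaying stress, which is almost at rest.

Several ideas are borrowed. Low frequencies outside $L^2$, and the reduction of $e^{tA(D)}$ to the wave group, come from \cite{GSY}. The splitting \eqref{split} of the stress appears in \cite{CFLW}. At high frequencies we use Haspot's effective velocity \cite{Has} in the form given in \cite{Zhai}. The uniqueness proof adapts the Lagrangian--Eulerian method of Constantin \cite{Con}.

Section 2 contains the function spaces and the linear and bilinear estimates. Theorem \ref{main} is proved in Section 3 and Theorem \ref{sharp} in Section 4.

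\medskip
\noindent{\bf Notations.} We write $\|\cdot\|_a$ for the $L^a(\R^n)$ norm, $\langle t\rangle=1+|t|$ and $H^\infty=\bigcap_kH^k$. The spectrum of $f$ is the support of $\hat f$. Implicit constants may depend on the exponents, but not on time or on dyadic parameters. The constant $c>0$ may decrease from line to line, and $\eta>0$ is arbitrarily small.

\section{Preliminaries}

We use the homogeneous Littlewood--Paley decomposition of \cite{BCD}. Let $\chi$ be smooth and radial, equal to $1$ on $B(0,\frac34)$ and supported in $B(0,\frac43)$. Put $\varphi=\chi(\cdot/2)-\chi$, $\ddj=\varphi(2^{-j}D)$ and $\dot S_j=\chi(2^{-j}D)$. All distributions $z$ are assumed to satisfy $\|\dot S_jz\|_\infty\to0$ as $j\to-\infty$. We write $z_j=\ddj z$, $z^h=\sum_{j\ge1}z_j$ and
\[
\|z\|_{\dot B^a_{m,1}}=\sum_j2^{ja}\|z_j\|_m,\qquad
\|z\|_{\widetilde L^\infty(\dot B^a_{m,1})}=\sum_j2^{ja}\|z_j\|_{L^\infty(L^m)}.
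\]
A superscript $\ell$ restricts the sum to $j\le0$, and a superscript $h$ to $j\ge1$.

Fix $0<\ep\le\frac1{100}$ and define $q\in(2,3)$, $s$ and $\beta$ by
\[
\gamma(q)=3\ep,\qquad s=\gamma(2)-2\ep,\qquad \beta=\tfrac12-\tfrac1q.
\]
The table gives their values and defines two more exponents $s'$ and $\alpha$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &1/q&s&s'&\alpha\\\hline
n=2&\frac25+\frac65\ep&\frac14-2\ep&\frac25&\frac7{10}\\
n=3&\frac13+\frac12\ep&1-2\ep&1-2\ep&\frac12+2\ep
\end{array}
\]
One checks directly that
\begin{equation}\label{num}
\begin{gathered}
\tfrac n{2q}\le\alpha\le\min\big\{\tfrac n2-s,\ \tfrac nq-(n-1)\beta-\ep,\ 1\big\},\\
\max\{s,\ 2n\beta+\ep\}\le s'\le\tfrac{n-1}2,\qquad 2\alpha+s-s'\ge1.
\end{gathered}
\end{equation}
Throughout this section $q\le p\le2q$ and $p\le r<\infty$.

\begin{definition}
For $j\le0$ and $\la=2^j$, let
\[
\|f\|_{Z_j}=\inf_{f=f'+f''}\big(\la^s\|f'\|_2+\la^\ep\|f''\|_q\big),\qquad
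\|f\|_{Y_j}=\inf_{f=f'+f''}\big(\|f'\|_{Z_j}+\la^{-2}\|f''\|_p\big).
\]
For $j\ge1$, let $\|f\|_{Y_j}=2^{jn/r}(\|f\|_p+\|f\|_r)$.

A function has \emph{frequency $\la$} if its spectrum lies in $\{\la/2\le|\xi|\le3\la\}$. For $\la\le1$, such a function is a \emph{$\la$-atom} of type I, II or III if, respectively,
\[
\|f\|_2\le\la^{-s},\qquad\|f\|_q\le\la^{-\ep},\qquad\text{or}\qquad\|f\|_p\le\la^2.
\]
\end{definition}

These norms are monotone in $|f|$ and invariant under measure preserving changes of variable. In particular, multiplication by bounded functions and convolution with integrable kernels act on them as on Lebesgue spaces. Integrating along the flow of a Lipschitz field $v$ with $\dv v=0$, we get for $a\ge0$
\begin{equation}\label{transport}
\|f\|_{L^\infty_T(Y_j)}+a\|f\|_{L^1_T(Y_j)}\lesssim\|f(0)\|_{Y_j}+\|(\partial_t+v\cdot\nabla+a)f\|_{L^1_T(Y_j)}.
\end{equation}

\begin{lemma}\label{Y}
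{\rm(a)} Let $f$ have spectrum in $B(0,C2^k)$. Then $\|f\|_{Y_k}\approx\|f\|_p$ if $|k|\le C$, and $\|f\|_{Y_j}\approx\|f\|_{Y_k}$ if $|j-k|\le C$.

{\rm(b)} If $j\le k\le0$, then $\|f\|_{Y_j}\le\|f\|_{Z_j}\le2^{\ep(j-k)}\|f\|_{Z_k}$.

{\rm(c)} If $j\le0$ and $2\le m\le q$, then $\|f\|_{Z_j}\le2\cdot2^{j(\gamma(m)-2\ep)}\|f\|_m$.

{\rm(d)} If $j\le0$ and $f$ has spectrum in $2^j\operatorname{supp}\varphi$, then $f$ is $C\|f\|_{Y_j}$ times a sum of three $2^j$-atoms.
\end{lemma}

\begin{proof}
For (d), apply to a nearly optimal decomposition of $f$ a smooth frequency cut-off equal to $1$ on its spectrum. The same device and Bernstein's inequality give the first claim of (a). The second claim is clear if $j,k$ are both positive or both nonpositive, and otherwise follows from the first. Part (b) holds since $s\ge\ep$.

For (c), let $\|f\|_m=1$ and $H=2^{j(\gamma(m)+n-1)}$. Then $\|f1_{|f|>H}\|_2\le H^{1-m/2}$ and $\|f1_{|f|\le H}\|_q\le H^{1-m/q}$. It remains to note that $H^{1-m/a}=2^{j(\gamma(m)-\gamma(a))}$ for all $a$.
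\end{proof}

Fix a radial $\tilde\varphi\in C_c^\infty(\{\frac14<|\xi|<4\})$ equal to $1$ for $\frac12\le|\xi|\le3$. Set
\[
W_\la(t)=e^{it\La/\sqrt2}\tilde\varphi(D/\la),\qquad W=W_1,\qquad\G(t)=e^{tA(D)}.
\]
By stationary phase, the kernel of $W_\la(t)$ is bounded, for every $M$, by
\begin{equation}\label{kernel}
C_M\la^n\langle\la t\rangle^{-\frac{n-1}2}\big\langle\la(|x|-|t|/\sqrt2)\big\rangle^{-M}.
\end{equation}
We recall three classical estimates:
\begin{align}
\|W(t)f\|_a&\lesssim\langle t\rangle^{(n-1)(\frac12-\frac1a)}\|f\|_a,&&2\le a\le\infty,\label{fixed}\\
\|Wf\|_{L^a(\R;L^\infty)}&\lesssim\|f\|_2,&&a>4/(n-1),\label{str}\\
\|W_\la f\|_{L^2(\R\times B)}&\lesssim\rho^{1/2}\|f\|_2,&&B\text{ a cube of side }\rho.\label{le}
\end{align}
The first two follow from \eqref{kernel}, by interpolation and by the $TT^*$ argument. For the third, reduce to $\hat f$ supported in $\{\xi_1\ge|\xi|/\sqrt n\}$, and use Plancherel's theorem in $(t,x_2,\dots,x_n)$ for fixed $x_1$.

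For $n=2$ we also use two deeper theorems. The first is the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}. After rescaling, it is the case $a=4$ of
\begin{equation}\label{gwz}
\|Wf\|_{L^a([-T,T]\times\R^2)}\lesssim T^{\frac1a+\eta}\|f\|_a,\qquad2\le a\le4,\quad T\ge1.
\end{equation}
The other cases follow by interpolation with $a=2$. The second is Wolff's theorem \cite{Wol}. It states that the maximal average of $|f|$ over the $\delta$-neighbourhoods of all circles of radius $\rho$ has norm at most $C_\eta\delta^{-\eta}\|f\|_3$ in $L^3([\frac12,2],d\rho)$. After rescaling,
\begin{equation}\label{wolff}
\|\mathcal Mf\|_{L^3([T/2,2T])}\lesssim T^{-\frac13+\eta}\|f\|_3,\qquad
\mathcal Mf(\rho)=\sup_{x\in\R^2}\frac1\rho\int_{||x-y|-\rho|\le1}|f(y)|\,dy.
\end{equation}

\begin{lemma}\label{lin}
Let $f$ have frequency $\la\le C$, and let $k_\la(x)=\la^n\langle\la|x|\rangle^{-n-1}$. For $t\ge0$,
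\begin{gather}
|\G(t)f|\lesssim e^{-c\la^2t}\sum_\pm k_\la*|W_\la(\pm t)f|,\label{dom}\\
\|\G(t)f\|_a\lesssim e^{-c\la^2t}\la^{-(n-1)(\frac12-\frac1a)}\|f\|_a,\qquad2\le a\le\infty,\label{Gfix}\\
\|e^{c\la^2t}\G(t)f\|_{L^m(\R_+;L^\infty)}\lesssim\la^{\gamma(m)+1-\frac2m-\eta}\|f\|_m,\qquad2\le m\le3.\label{Gm}
\end{gather}
If $f$ is a $\la$-atom, then
\begin{gather}
\|e^{c\la^2t}\G(t)f\|_{L^2(\R_+;L^\infty)}\lesssim\la^\ep,\label{G2}\\
\|\G(t)f\|_a\lesssim e^{-c\la^2t}\la^{\alpha-\frac na},\qquad2q\le a\le\infty.\label{Ga}
\end{gather}
For atoms of type III, \eqref{Ga} holds with $1+\frac np$ in place of $\alpha$.
\end{lemma}

\begin{proof}
For $\la\le\frac18$, diagonalization gives $e^{tA(\xi)}\tilde\varphi(\xi/\la)=\sum_\pm e^{\pm it|\xi|/\sqrt2}m_\pm(t,\xi)$, where
\[
m_\pm=e^{-t|\xi|^2/2\pm it(\omega-|\xi|/\sqrt2)}P_\pm(\xi)\tilde\varphi(\xi/\la).
\]
The eigenprojections $P_\pm$ are symbols of order $0$, and $\omega-|\xi|/\sqrt2$ is a symbol of order $3$. Hence each derivative of $\xi\mapsto m_\pm(t,\la\xi)$ is $O(e^{-c\la^2t})$, and the kernel of $m_\pm$ is $O(e^{-c\la^2t}k_\la)$. For $\frac18<\la\le C$ the same is true with $m_-=0$ and $m_+=e^{-it|\xi|/\sqrt2}e^{tA}\tilde\varphi(\xi/\la)$, because the eigenvalues of $A$ have real part at most $-c$ there. This proves \eqref{dom}, and \eqref{Gfix} follows from \eqref{fixed}.

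Next we claim that, for $T\ge1$ and $2\le m\le3$,
\begin{equation}\label{unit}
\|Wf\|_{L^m([-T,T];L^\infty)}\lesssim T^\eta\|f\|_m\times\begin{cases}T^{\frac1{2m}},&n=2,\\T^{1-\frac2m},&n=3.\end{cases}
\end{equation}
For $m=2$ this follows from \eqref{str} and H\"older's inequality. For $n=3$, interpolate with the case $a=\infty$ of \eqref{fixed}. For $n=2$ it is enough to treat $m=3$. If $T$ is large and $T\le|t|\le2T$, then \eqref{kernel} gives
\[
\|W(t)f\|_\infty\lesssim T^{\frac12}\sum_{|i|\le T/10}\langle i\rangle^{-2}\mathcal Mf\big(|t|/\sqrt2+i\big)+T^{-1}\|f\|_3.
\]
By \eqref{wolff}, the $L^3$ norm over these times is $O(T^{1/6+\eta}\|f\|_3)$. A dyadic summation proves the claim.

Rescaling \eqref{unit} to frequency $\la$ produces the factor $\la^{(n-1)/m}$. The times $|t|\le L\la^{-2}$ correspond to $T=L/\la$, and the exponential in \eqref{dom} absorbs the powers of $L$. This gives \eqref{Gm}.

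Finally, \eqref{Ga} and its improvement follow from \eqref{Gfix}, Bernstein's inequality and \eqref{num}. For types I and II, \eqref{G2} follows from \eqref{Gm} with $\eta=\ep$ and H\"older's inequality in time. For type III it follows from the improved \eqref{Ga} with $a=\infty$.
\end{proof}

Let $\mathcal Q_R$ be the grid of cubes of side $R$, and for $2\le a\le\infty$ put
\[
\|f\|_{a,R}=\big\|\big(\|f\|_{L^2(Q)}\big)_{Q\in\mathcal Q_R}\big\|_{\ell^a}.
\]
For integers $L\ge1$ we have $\|f\|_{a,R}\le\|f\|_{a,LR}\le L^{n/2}\|f\|_{a,R}$. H\"older's inequality and \eqref{num} give
\begin{equation}\label{atomloc}
\|f\|_{q,\la^{-2}}\le\la^{-s'}\quad\text{for $\la$-atoms of type I or II.}
\end{equation}
We also need the Plancherel--P\'olya inequality: if $f$ has spectrum in $B(0,C/R)$, then
\begin{equation}\label{PP}
\big\|\big(\|f\|_{L^\infty(Q)}\big)_{Q\in\mathcal Q_R}\big\|_{\ell^a}\lesssim R^{-n/a}\|f\|_a.
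\end{equation}

\begin{lemma}\label{loc}
Let $f$ have frequency $\mu\le1$, let $\mu R\ge1$ and $2\le a\le\infty$. Then
\begin{gather}
\|\G(t)f\|_{a,\mu^{-2}}\lesssim e^{-c\mu^2t}\|f\|_{a,\mu^{-2}},\label{l1}\\
\big\|\big(\|\G f\|_{L^\infty(0,R;L^2(Q))}\big)_{Q\in\mathcal Q_R}\big\|_{\ell^a}\lesssim\|f\|_{a,R},\label{l2}\\
\|\G f\|_{L^2([0,R]\times B)}\lesssim\rho^{1/2}\|f\|_{\infty,R}\quad\text{for cubes $B$ of side $\rho\le R$},\label{l3}\\
\big\|\big(\|\G f\|_{L^2(0,R;L^\infty(Q))}\big)_{Q\in\mathcal Q_R}\big\|_{\ell^a}\lesssim\mu(\mu R)^\eta\|f\|_{a,R}\quad\text{if }n=3.\label{l4}
\end{gather}
\end{lemma}

\begin{proof}
For $Q\in\mathcal Q_R$, let $Q^*$ be the concentric cube of side $5R$, and set
\[
f_Q^*=\sum_{Q'\in\mathcal Q_R}\langle\operatorname{dist}(Q,Q')/R\rangle^{-n-1}\|f\|_{L^2(Q')}.
\]
Then $\|(f_Q^*)\|_{\ell^a}\lesssim\|f\|_{a,R}$. For $|t|\le R$ and $|x|\ge2R$, the kernel of $W_\mu(t)$ is $O(R|x|^{-n-1})$ by \eqref{kernel}. Hence
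\[
W_\mu(t)f=W_\mu(t)(1_{Q^*}f)+O(R^{-n/2}f_Q^*)\quad\text{on }[-R,R]\times Q.
\]
To the first term we apply the $L^2$ bound, \eqref{le}, or the rescaled case $m=2$ of \eqref{unit}. The second term is integrated directly; for \eqref{l4} note that $R^{-1}\le\mu$. This proves \eqref{l2}--\eqref{l4} for $W_\mu(\pm t)$. These bounds are stable under translations, so \eqref{dom} transfers them to $\G$.

Using the bound \eqref{l2} for $W_\mu$ with $R=L\mu^{-2}$, we get $\|W_\mu(t)f\|_{a,\mu^{-2}}\lesssim\langle\mu^2t\rangle^{n/2}\|f\|_{a,\mu^{-2}}$. With \eqref{dom} this gives \eqref{l1}.
\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{bil}
Let $\mu=2^l\le1$ and $\la=2^k\le1$, with $l\le k+2$. Let $f$ be a $\mu$-atom and $g$ a $\la$-atom. Let $I=[t_1,t_2]\subset\R_+$ have length at most $\la^{-2}$. Suppose that either $h(t)=f$, or $h(t)=\G(t-t_0)f$ for some $t_0\le t_1$. Then
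\begin{equation}\label{bilest}
\la\,\big\||h(t)|\,|\G(t)g|\big\|_{L^1(I;Z_k)}\lesssim e^{-c\la^2t_1}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $\mathcal I$, and put $R=\la^{-2}$, $\ee=e^{-c\la^2t_1}$. Note that Lemma \ref{lin} at time zero bounds $h$ in the case $h=f$.

If one atom is of type III, then \eqref{Ga} and its improvement give $\|h\|_{2q}\|\G g\|_{2q}\lesssim\la\ee$ on $I$. Thus $\mathcal I\lesssim\la^{1+\ep}R\la\ee\le\ee$. From now on both atoms are of type I or II. By \eqref{atomloc} and \eqref{l1},
\begin{equation}\label{gloc}
\|\G(t)g\|_{q,R}\lesssim\la^{-s'}\ee,\qquad t\in I.
\end{equation}

\emph{Case 1: $\mu\le\la^2$.} Since $q<3$, we have $1/\beta\ge2q$. H\"older's inequality over $\mathcal Q_R$, \eqref{PP} and \eqref{Ga} give
\[
\big\||h||\G g|\big\|_2\lesssim R^{-n\beta}\|h\|_{1/\beta}\|\G g\|_{q,R}\lesssim\la^{2n\beta}\mu^{\alpha-n\beta}\la^{-s'}\ee\le\la^{2\alpha-s'}\ee.
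\]
Hence $\mathcal I\lesssim\la^{2\alpha+s-s'-1}\ee\le\ee$ by \eqref{num}.

\emph{Case 2: $\mu>\la^2$ and $h=f$.} If $f$ is of type II, then \eqref{G2} gives
\[
\mathcal I\le\la^{1+\ep}\|f\|_qR^{1/2}\|\G g\|_{L^2(I;L^\infty)}\lesssim(\la^2/\mu)^\ep\ee\le\ee.
\]
If $f$ is of type I, apply \eqref{l3} to $\G(t_1)g$ with $\rho=1/\mu$. Together with \eqref{gloc} and \eqref{PP}, this yields
\[
\big\||f||\G g|\big\|^2_{L^2(I\times\R^n)}\le\sum_{B\in\mathcal Q_{1/\mu}}\|f\|^2_{L^\infty(B)}\|\G g\|^2_{L^2(I\times B)}\lesssim\mu^{n-1-2s}\la^{-2s'}\ee^2.
\]
Therefore $\mathcal I\lesssim\la^{s-s'}\mu^{\frac{n-1}2-s}\ee\lesssim\la^{\frac{n-1}2-s'}\ee\le\ee$.

\emph{Case 3: $\mu>\la^2$, $h=\G(t-t_0)f$ and $n=2$.} We have $\|\G g\|_{L^2(I;Z_k)}\lesssim\la^{-1-\ep}\ee$. For $g$ of type I this follows from \eqref{Gfix}. For type II it follows from \eqref{dom}, the rescaled \eqref{gwz} with $a=q$, and H\"older's inequality in time. Since $\|h\|_{L^2(I;L^\infty)}\lesssim\mu^\ep$ by \eqref{G2}, we get $\mathcal I\lesssim(\mu/\la)^\ep\ee\lesssim\ee$.

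\emph{Case 4: $\mu>\la^2$, $h=\G(t-t_0)f$ and $n=3$.} Here $s'=s$ and $\mu^{-1}\le R\le16\mu^{-2}$. By \eqref{atomloc} and \eqref{l1},
\[
\|h(t_1)\|_{4,R}\lesssim\|h(t_1)\|_{q,\mu^{-2}}\lesssim\mu^{-s}.
\]
Apply \eqref{l4} to $h(t_1)$ and \eqref{l2} to $\G(t_1)g$, both with $a=4$. The Cauchy--Schwarz inequality gives
\[
\big\||h||\G g|\big\|_{L^2(I\times\R^3)}\le\Big(\sum_{Q\in\mathcal Q_R}\|h\|^2_{L^2(I;L^\infty(Q))}\|\G g\|^2_{L^\infty(I;L^2(Q))}\Big)^{\frac12}\lesssim\mu^{1-\eta-s}\la^{-s}\ee.
\]
With $\eta=\ep$ we obtain $\mathcal I\lesssim\mu^\ep\ee$.
\end{proof}

The last lemma is needed only for uniqueness. Let $n<\varrho<\infty$ and $\Alg=\dot B^{n/\varrho}_{\varrho,1}$. This space is a Banach algebra embedded in $C_0$, on which $\cR=\Delta^{-1}\dv\dv$ is bounded \cite{BCD}. Since $0<n/\varrho<1$, the characterization by differences shows that composition with a bi-Lipschitz map is bounded on $\Alg$. For such a map $\Phi$, put $\cR_\Phi f=(\cR(f\circ\Phi^{-1}))\circ\Phi$.

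\begin{lemma}\label{press}
Suppose that $\Phi_i-\mathrm{id}\in\Alg$ and that $\|\nabla\Phi_i-I\|_\Alg$ is small enough, $i=1,2$. Then
\[
\|\cR_{\Phi_2}f-\cR_{\Phi_1}f\|_\Alg\lesssim\|\nabla\Phi_2-\nabla\Phi_1\|_\Alg\|f\|_\Alg.
\]
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty$. The maps $\Phi=(1-a)\Phi_1+a\Phi_2$, $0\le a\le1$, are uniformly bi-Lipschitz. By the chain rule,
\[
\frac d{da}\cR_\Phi f=\big([V\cdot\nabla,\cR]g\big)\circ\Phi,\qquad V=(\Phi_2-\Phi_1)\circ\Phi^{-1},\quad g=f\circ\Phi^{-1}.
\]
Since $\|\nabla V\|_\Alg\lesssim\|\nabla\Phi_2-\nabla\Phi_1\|_\Alg$, it suffices to bound the commutator by $\|\nabla V\|_\Alg\|g\|_\Alg$. Write it as
\[
\sum_k[\dot S_{k-1}V\cdot\nabla,\cR]g_k+\sum_k[V_k\cdot\nabla,\cR]\dot S_{k+2}g.
\]
The $k$-th terms have spectrum in $B(0,C2^k)$. In the first sum $\cR$ may be localized to an annulus, so the $L^\varrho$ norm of the $k$-th term is $O(\|\nabla V\|_\infty\|g_k\|_\varrho)$. In the second sum it is $O(2^k\|V_k\|_\varrho\|(g,\cR g)\|_\infty)$. As $n/\varrho>0$, summation gives the result.
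\end{proof}

\section{The proof of Theorem \ref{main}}

As $\ep\to0$, $q$ increases to $(n+3)/2$. So we can fix $\ep$ such that
\[
m\le q\le p\le2q,\qquad\sigma\le\gamma(m)-2\ep.
\]
Let $\kappa_j=\min(1,2^{-j})$ and $d_j=\|\ddj(\kappa_ju_0,\tau_0)\|_{Y_j}$. By Lemma \ref{Y}(c),
\[
X_0:=\sum_jd_j\lesssim\mathcal E_0.
\]
Only the smallness of $X_0$ will be used.

We first consider data in $H^\infty$. The standard energy method gives a local $H^\infty$ solution, which satisfies, for all integers $k\ge3$,
\begin{equation}\label{energy}
\frac d{dt}\|(u,\tau)\|^2_{H^k}\le C_k\big(1+\|\nabla u\|_\infty+\|\tau\|^2_\infty\big)\|(u,\tau)\|^2_{H^k}.
\end{equation}
Time norms are taken over an interval $[0,T]$ on which this solution exists.

Define the multipliers of order zero $\cA=\La^{-1}\p\dv$, $\cB\phi=-2\La^{-1}D(\phi)$ and $\cC=I-\cB\cA$. Then
\begin{equation}\label{split}
\tau=\cB\phi+\theta,\qquad\phi=\cA\tau,\quad\theta=\cC\tau.
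\end{equation}
Since $\dv u=0$, we have $\cA D(u)=-\frac12\La u$ and $\cC D(u)=0$. With $v_j=\dot S_{j-1}u$, it follows that
\begin{equation}\label{blocks}
\left\{\begin{aligned}
&\partial_tu_j-\Delta u_j-\La\phi_j=G_j,\\
&\partial_t\phi_j+v_j\cdot\nabla\phi_j+\tfrac12\La u_j=N_j^\cA,\\
&\partial_t\theta_j+v_j\cdot\nabla\theta_j=N_j^\cC,
\end{aligned}\right.
\end{equation}
where
\[
G_j=-\p\ddj\dv(u\otimes u),\qquad N_j^M=v_j\cdot\nabla M\tau_j-M\ddj\big(u\cdot\nabla\tau+F(\tau,\nabla u)\big).
\]
The pair $w_j=(u_j,\phi_j)$ satisfies
\begin{equation}\label{duh}
w_j(t)=\G(t)w_j(0)+\int_0^t\G(t-t')H_j(t')\,dt',\qquad H_j=(G_j,\ N_j^\cA-v_j\cdot\nabla\phi_j),
\end{equation}
and $H_j$ has spectrum in $2^j\operatorname{supp}\varphi$. We set
\begin{align*}
\cN_j&=\big\|(\kappa_jG_j,\ \kappa_jv_j\cdot\nabla\phi_j,\ N_j^\cA,\ N_j^\cC)\big\|_{L^1(Y_j)},\\
a_j&=\begin{cases}d_j+\|(H_j,N_j^\cC)\|_{L^1(Y_j)},&j\le0,\\
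\|(2^{-j}u_j,\tau_j)\|_{L^\infty(Y_j)}+\|(2^ju_j,\phi_j)\|_{L^1(Y_j)},&j\ge1,\end{cases}
\end{align*}
and $X(T)=\sum_ja_j$. For an $H^\infty$ solution, $a_j=O(2^{js})$ as $j\to-\infty$, and $a_j$ decays rapidly as $j\to\infty$. Thus $X$ is finite and continuous, and $X(0)=X_0$. We assume for now that $X(T)\le1$.

A tilde, as in $\tilde z_k$, denotes a component of $\psi(2^{-k}D)z_k$, where $\psi$ belongs to a fixed finite family of scalar test functions. For $l\le k+2$, the symbol $P_{lk}$ stands for any product of the form
\[
2^k\,\tilde\tau_l\,\tilde u_k\qquad\text{or}\qquad\kappa_k2^k\,\tilde u_l\,\tilde w_k.
\]

\subsection{The low frequency estimates of the solutions}

Let $j\le0$. By definition,
\begin{equation}\label{aj}
a_j\lesssim d_j+\cN_j.
\end{equation}
By \eqref{transport}, $\|\theta_j\|_{L^\infty(Y_j)}\lesssim a_j$. We combine this with \eqref{duh}, Lemma \ref{Y}(d), \eqref{G2} and \eqref{Ga}. The result is $\|u_j\|_{L^\infty(L^{2q})}\lesssim a_j$ and
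\begin{equation}\label{basic}
\|u_j\|_{L^2(L^\infty)}+2^j\|u_j\|_{L^1(L^\infty)}+\|\tau_j\|_{L^\infty(L^{2q}\cap L^\infty)}+\|\theta_j\|_{L^\infty(Y_j)}\lesssim a_j.
\end{equation}

Next we prove that
\begin{equation}\label{Plow}
\|P_{lk}\|_{L^1(Z_k)}\lesssim a_la_k,\qquad k\le-2,\quad l\le k+2.
\end{equation}
By \eqref{split}, it suffices to treat $2^k\tilde w_l\tilde w_k$ and $2^k\tilde\theta_l\tilde w_k$. By \eqref{duh} and Minkowski's inequality, we may replace $\tilde w_k$ by a free solution $1_{t\ge t'}\G(t-t')g$, and $a_k$ by $\|g\|_{Y_k}$. The same applies to $\tilde w_l$. In the first product, cut the time interval on which both free solutions are present into pieces of length $4^{-k}$. Apply Lemmas \ref{Y}(d) and \ref{bil} on each piece, and sum the geometric series.

In the second product, cut $[t',T]$ in the same way. On each piece $I=[t_1,t_2]$,
\[
|\tilde\theta_l(t)|\le|\tilde\theta_l(t_1)|+\int_I|\partial_t\tilde\theta_l(t'')|\,dt''.
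\]
The third equation of \eqref{blocks} and \eqref{basic} give
\[
\|\theta_l(t_1)\|_{Y_l}+\|\partial_t\theta_l\|_{L^1(I;Y_l)}\lesssim a_l+|I|^{1/2}\|v_l\|_{L^2(L^\infty)}2^la_l\lesssim a_l.
\]
Both $\theta_l(t_1)$ and $\partial_t\theta_l(t'')$ have spectrum in $2^l\operatorname{supp}\varphi$. So the time-independent case of Lemma \ref{bil} applies to their atoms. Integrating in $t''$ and summing over the pieces proves \eqref{Plow}.

\subsection{The high frequency estimates of the solutions}

We show that \eqref{aj} also holds for $j\ge1$. The effective velocity $\Gamma_j=u_j-\La^{-1}\phi_j$ and $\phi_j$ satisfy
\begin{align*}
\partial_t\Gamma_j-\Delta\Gamma_j&=\tfrac12\Gamma_j+\tfrac12\La^{-1}\phi_j+G_j-\La^{-1}(N_j^\cA-v_j\cdot\nabla\phi_j),\\
\partial_t\phi_j+v_j\cdot\nabla\phi_j+\tfrac12\phi_j&=N_j^\cA-\tfrac12\La\Gamma_j.
\end{align*}
The decay of the heat flow on an annulus \cite[Lemma 2.4]{BCD} and \eqref{transport} give
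\begin{align*}
2^{-j}\|\Gamma_j\|_{L^\infty(Y_j)}+2^j\|\Gamma_j\|_{L^1(Y_j)}&\lesssim d_j+\cN_j+4^{-j}\|(2^j\Gamma_j,\phi_j)\|_{L^1(Y_j)},\\
\|\phi_j\|_{L^\infty(Y_j)}+\|\phi_j\|_{L^1(Y_j)}&\lesssim d_j+\cN_j+2^j\|\Gamma_j\|_{L^1(Y_j)}.
\end{align*}
Add a small multiple of the second line to the first. The last terms are then absorbed, provided $j$ exceeds a fixed $j_0$. For $1\le j\le j_0$ we use \eqref{duh} and \eqref{Gfix} instead. In both cases \eqref{transport} bounds $\theta_j$, and \eqref{aj} follows.

For all $j\ge-2$ we have
\begin{equation}\label{high}
\|(2^{-j}u_j,\tau_j)\|_{L^\infty(Y_j)}+\|(2^ju_j,\phi_j)\|_{L^1(Y_j)}+\|w_j\|_{L^2(Y_j)}\lesssim a_j.
\end{equation}
For $j\ge1$ this follows from the definition of $a_j$ and interpolation. For $-2\le j\le0$ it follows from \eqref{duh}, \eqref{Gfix} and Lemma \ref{Y}(a). If $f$ has frequency $2^j$ with $j\ge-2$, then, since $p/2q\ge\frac12$,
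\begin{equation}\label{bern}
\|f\|_\infty\lesssim\|f\|_{Y_j},\qquad\|f\|_{2q}\le\|f\|_p^{\frac p{2q}}\|f\|_\infty^{1-\frac p{2q}}\lesssim2^{-\frac{jn}{2r}}\|f\|_{Y_j}.
\end{equation}
In particular \eqref{basic} holds for every $j\in\mathbb Z$. For $k\ge-1$, H\"older's inequality with \eqref{basic}, \eqref{high} and \eqref{bern} gives
\begin{equation}\label{Phigh}
\|P_{lk}\|_{L^1(Y_k)}\lesssim a_la_k\quad(l\le k+2),\qquad
\|P_{lk}\|_{L^1(L^q)}\lesssim2^{-\frac{kn}r}a_la_k\quad(|l-k|\le1).
\end{equation}

\subsection{Completion of the proof of Theorem \ref{main}}

\emph{Step 1: the nonlinear terms.} Let $\ep_1=\min(\ep,n/r)$. Then
\begin{equation}\label{P}
\|P_{lk}\|_{L^1(Y_j)}\lesssim\begin{cases}a_la_k,&l\le k+2,\ |j-k|\le4,\\2^{\ep_1(j-k)}a_la_k,&|l-k|\le1,\ j\le k.\end{cases}
\end{equation}
The first line follows from \eqref{Plow}, \eqref{Phigh} and Lemma \ref{Y}(a). For the second line there are three cases. If $k\le-2$, use \eqref{Plow} and Lemma \ref{Y}(b). If $j\ge1$, use $\|\cdot\|_{Y_j}=2^{(j-k)n/r}\|\cdot\|_{Y_k}$. If $j\le0$ and $k\ge-1$, use $\|\cdot\|_{Y_j}\le2^{j\ep}\|\cdot\|_q$ and \eqref{Phigh}.

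If $l\le k-2$, then $\ddj P_{lk}=0$ unless $|j-k|\le4$. If $|l-k|\le1$, then $\ddj P_{lk}=0$ unless $j\le k+4$. Hence \eqref{P} shows that each of the following contributes $O(X^2)$ to $\sum_j\cN_j$:
\begin{itemize}
\item $\kappa_jv_j\cdot\nabla\phi_j$, which is a sum of terms $P_{lj}$ with $l\le j-2$;
\item $\kappa_jG_j$, where we expand $u\otimes u$ into blocks with $l\le k$ and use $\kappa_j2^j\lesssim\kappa_k2^k$;
\item the terms $M\ddj\big(u_k\cdot\nabla\tau_l+F(\tau_l,\nabla u_k)\big)$ of $N_j^M$ with $l\le k+1$.
\end{itemize}
What remains of $N_j^M$ is $\sum_{|k-j|\le4}L_{jk}\tau_k$, where
\[
L_{jk}h=(v_j-v_k)\cdot\nabla M\ddj h+[v_k\cdot\nabla,M\ddj]h-M\ddj F(h,\nabla v_k).
\]
If $K_j$ is the kernel of $M\ddj$, the commutator is bounded pointwise by $\|\nabla v_k\|_\infty(|x||K_j|)*|\nabla h|$. Thus, for $h$ of frequency $2^k$,
\[
\|L_{jk}h\|_{Y_j}\lesssim\sum_{l\le k+2}2^l\|u_l\|_\infty\|h\|_{Y_k}.
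\]
We use this with $h=\tau_k$ if $k\ge-1$, and with $h=\theta_k$ if $k\le-2$. In the latter case $L_{jk}\cB\phi_k$ is left over. Once its commutator is expanded, it is a sum of terms $P_{lk}$ and $M\ddj P_{lk}$ with $l\le k+2$ and bounded coefficients. So \eqref{basic}, \eqref{high} and \eqref{P} give, in all cases, $\|L_{jk}\tau_k\|_{L^1(Y_j)}\lesssim a_k\sum_{l\le k+2}a_l$. Altogether,
\begin{equation}\label{N}
\sum_j\cN_j\lesssim X^2.
\end{equation}

\emph{Step 2: smooth data.} By \eqref{aj} and \eqref{N}, $X(T)\le CX_0+CX(T)^2$ as long as $X(T)\le1$. If $X_0$ is small, continuity gives
\begin{equation}\label{apriori}
X(T)\le2CX_0
\end{equation}
throughout the lifespan. By \eqref{basic}, $\|\nabla u\|_{L^1(L^\infty)}+\|\tau\|_{L^\infty(L^\infty)}\lesssim X_0$. Then \eqref{energy} shows that the solution is global. Since $2q<n+3$, the left sides of \eqref{bound} and \eqref{lip} are $O(X_0)$.

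\emph{Step 3: general data.} Truncate the data to finitely many dyadic blocks. Multiply by $\psi(x/L)$, where $\psi$ is real, $\psi(0)=1$ and $\hat\psi\in C_c^\infty$, and apply $\p$ to the velocity. On a fixed annulus the norm $X_0$ is equivalent to the $L^p$ norm. For large $L$ we thus obtain $H^\infty$ data approximating $(u_0,\tau_0)$ in the norm $X_0$. Step 2 applies to them.

Let $\varrho=\max(r,n+3)$ and $\nu=n/\varrho\in(0,1)$. On each interval $[0,T]$, the approximate stresses are bounded in $L^\infty(B^\nu_{\varrho,1})$. The velocities are bounded in $L^\infty(B^{\nu-1}_{\varrho,1})\cap L^1(B^{\nu+1}_{\varrho,1})$, and hence in
\[
L^a(W^{1,\varrho})\cap L^2(L^\infty)\cap L^{\frac2{1-\nu}}(L^\varrho),\qquad a=\tfrac2{2-\nu}>1.
\]
So $u\otimes u$, $u\otimes\tau$ and $F(\tau,\nabla u)$ are bounded in $L^a(L^\varrho)$, and the time derivatives are bounded in $L^a(W^{-1,\varrho})$. By the Aubin--Lions lemma, along a subsequence the stresses converge in $C([0,T];L^\varrho_{loc})$ and the velocities in $L^2(L^\varrho_{loc})$. The velocity gradients converge weakly in $L^a(L^\varrho)$. Hence the three products converge weakly in $L^a(L^\varrho)$ to the right limits, and the limit solves \eqref{m}.

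Weak lower semicontinuity for each block and Fatou's lemma give \eqref{bound} and \eqref{lip}, and \eqref{bound} implies \eqref{class}. Since $2p\ge n+3$, \eqref{bound} also gives $u\in L^2_T(L^{2p})$, $\nabla u\in L^1_T(L^{2p})$ and $\tau\in L^\infty_T(L^{2p})$. By the equations, $\partial_t(u_j,\tau_j)\in L^1_T(L^p\cap L^r)$ for $j\ge1$. The series defining $(u^h,\tau^h)$ converges uniformly in time by \eqref{bound}, which proves the stated continuity.

\emph{Step 4: uniqueness.} Take two solutions in the class \eqref{class} with the same data. The class grows with $\varrho$, so we may use one space $\Alg=\dot B^{n/\varrho}_{\varrho,1}$ for both. Each velocity has a measure preserving $C^1$ flow $\Phi$. Set $U=u\circ\Phi$, $\Sigma=\tau\circ\Phi$ and $\mathsf K=(\nabla\Phi)^{-1}$. We have $\nabla U=\partial_t\nabla\Phi=(\nabla u\circ\Phi)\nabla\Phi$, and $\Alg$ is an algebra. Hence $\Sigma$ is bounded in $\Alg$ and, as $T\to0$,
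\[
\|U\|_{L^2_T(\Alg)}+\|\nabla U\|_{L^1_T(\Alg)}+\|(\nabla\Phi-I,\mathsf K-I)\|_{L^\infty_T(\Alg)}=o(1).
\]
The pressure is $\Pi=\cR(\tau-u\otimes u)$. Changing variables in the weak formulation, we find
\begin{gather*}
\partial_t\Sigma+F(\Sigma,\nabla U\mathsf K)=\tfrac12\big(\nabla U\mathsf K+(\nabla U\mathsf K)^T\big),\qquad\partial_tU-\Delta U=\dv\mathsf S,\\
\mathsf S=\nabla U(\mathsf K\mathsf K^T-I)+\big(\Sigma-\cR_\Phi(\Sigma-U\otimes U)\,I\big)\mathsf K^T.
\end{gather*}
Let $\delta$ denote the difference between the two solutions, and put $d=\|\delta U\|_{L^2_T(\Alg)}+\|\nabla\delta U\|_{L^1_T(\Alg)}$. Then $\|(\nabla\delta\Phi,\delta\mathsf K)\|_{L^\infty_T(\Alg)}\lesssim d$. The first equation and Gronwall's lemma give $\|\delta\Sigma\|_{L^\infty_T(\Alg)}\lesssim d$. With Lemma \ref{press} it follows that $\|\delta\mathsf S\|_{L^1_T(\Alg)}\le o(1)\,d$.

On the other hand, the heat estimate on each dyadic block gives $d\lesssim\|\delta\mathsf S\|_{L^1_T(\Alg)}$. So $d=0$ for small $T$, and the two solutions agree on $[0,T]$. Solutions are weakly continuous in time, so the argument can be restarted at the supremum of the times up to which they agree. This proves Theorem \ref{main}.\qed

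\section{The proof of Theorem \ref{sharp}}

In this section $\la=2^{j_*}$ is small, $R=\la^{-2}$ and $\mathcal P=\sum_{|j-j_*|\le1}\ddj$. Let
\[
E=e_1\otimes e_2+e_2\otimes e_1,\qquad E'=e_2\otimes e_2-e_1\otimes e_1.
\]
For a scalar function $g$, let $\cL g=\partial_1u^2$, where $u$ is the velocity part of $\G(t)(0,\cA(gE))$. At low frequencies,
\[
\widehat{\cL g}=-d(\xi)e^{-t|\xi|^2/2}\sin(t\omega)\,\hat g,\qquad d(\xi)=\frac{\xi_1^2}{\omega(\xi)}\Big(1-\frac{2\xi_2^2}{|\xi|^2}\Big).
\]

\subsection{A lower bound for the linear system}

We adapt the classical Knapp and focusing examples.

\begin{lemma}\label{ex}
Let $2\le m\le3$ and $1\le N\le\la^{-1/2}$. Let $J\subset[R,2R]$ be an interval of length $R/N$. There is a real Schwartz function $g$, with spectrum in $\{\la\le|\xi|\le2\la\}$, such that
\[
\|g\|_m=1,\qquad\|\cL g\|_{L^1(J;L^\infty)}\gtrsim\la^{\gamma(m)}N^{-\frac12-\frac1{2m}}.
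\]
\end{lemma}

\begin{proof}
It is enough to find a complex $g$, and then take its real or imaginary part. Let $\psi\ge0$ be smooth, of integral one, and supported in $\{1\le\xi_1\le\frac32,\ |\xi'|\le\frac12\}$. For $0<\vartheta\le1$ and $t_0\in J$, put
\[
\Psi(\xi)=\la^{-n}\vartheta^{1-n}\psi\Big(\frac{\xi_1}\la,\frac{\xi'}{\la\vartheta}\Big),\qquad g_{t_0}(x)=\int e^{ix\cdot\xi-it_0|\xi|/\sqrt2}\,\Psi(\xi)\,d\xi.
\]
Let $t\in J$ with $|t-t_0|\le c_1/(\la\vartheta^2)$, and let $x=-(t-t_0)e_1/\sqrt2$. On the support of $\Psi$,
\[
x\cdot\xi-t_0|\xi|/\sqrt2=-t\omega+O(c_1+\la),\qquad d(\xi)e^{-t|\xi|^2/2}\approx\la.
\]
An integration by parts in $\xi_1$ gives $\int\sin^2(t\omega)\Psi\,d\xi=\frac12+O(\la)$. Hence, for a small fixed $c_1$,
\begin{equation}\label{peak}
\operatorname{Im}\cL g_{t_0}(t,x)\ge c\la\int\sin^2(t\omega)\Psi\,d\xi-C\la(c_1+\la)\gtrsim\la.
\end{equation}

If $n=2$, take $\vartheta=(N\la)^{1/2}$ and $g=g_{t_0}$, with $t_0$ the midpoint of $J$. By \eqref{peak}, $\|\cL g\|_{L^1(J;L^\infty)}\gtrsim(N\la)^{-1}$. The second $\xi_2$-derivative of the phase has size $\la^{-3}$, so van der Corput's lemma gives $\|g\|_\infty\lesssim N^{-1/2}$. Also $\|g\|_2^2\approx\la^{-5/2}N^{-1/2}$. Thus $\|g\|_m\lesssim\la^{-\frac5{2m}}N^{-\frac12+\frac1{2m}}$, and it remains to normalize $g$.

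If $n=3$, take $\vartheta=1$. Then $\|g_{t_0}\|_2\approx\la^{-3/2}$, and $\|g_{t_0}\|_\infty\lesssim\la$ by \eqref{kernel}. So $\|g_{t_0}\|_m\lesssim\la^{1-5/m}$. Cover $J$ by $O((N\la)^{-1})$ intervals $|t-t_i|\le c_1/\la$, and let $g=\sum_ig_{t_i}(\cdot-x_i)$. If the points $x_i$ are far enough apart, then $\|\cL g(t)\|_\infty\gtrsim\la$ on $J$ and $\|g\|_m\lesssim(N\la)^{-1/m}\la^{1-5/m}$. After normalization the lower bound is $\la^{\gamma(m)}N^{-1+1/m}$. This suffices because $m\le3$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{sharp}(ii).} Take $g$ from Lemma \ref{ex} with $N=1$, and the data $(0,\delta gE)$. Then $\mathcal E_0\lesssim\delta\la^\sigma$. For fixed $\la$ and small $\delta$, Section 3 applies. By \eqref{duh}, \eqref{G2} and \eqref{N}, $\mathcal P\partial_1u^2=\delta\cL g+O(\delta^2)$ in $L^1(\R_+;L^\infty)$. If \eqref{lip} held, letting $\delta\to0$ would give $\la^{\gamma(m)}\lesssim\la^\sigma$. This is false for small $\la$.\qed

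\subsection{Transfer from high to low frequencies}

We turn to part (i), and rename its exponent $P>n+3$. Set
\[
\sigma_0=\frac12\Big(\frac n{n+3}-\frac nP\Big)\in\Big(0,\frac14\Big],\qquad\ep=\frac{\sigma_0}{600},\qquad N=\lfloor\la^{-\sigma_0}\rfloor,\qquad\delta=N^{-1/8}.
\]
We use Section 2 and the estimates for smooth solutions in Section 3 with this $\ep$ and with $p=r=2q$. Note that $1/q\le0.41$, $\la^{3\ep}\approx N^{-0.005}$ and $\la\le\delta$.

\begin{lemma}\label{piece}
Let $J\subset[R,2R]$ be an interval of length $R/N$, with $\la$ small. There is a symmetric $\tau_0\in H^\infty$, with spectrum in $\{7\le|\xi|\le9\}$, such that the solution with data $(0,\tau_0)$ is global and smooth, and
\[
\|\tau_0\|_P\lesssim\la^{2\sigma_0},\qquad\|\nabla u\|_{L^1(J;L^\infty)}\gtrsim N^{-0.96}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the data.} Take $g$ from Lemma \ref{ex} with $m=q$. Let $\psi\ge0$ be a Schwartz function with compact spectrum such that $\psi\ge1$ on $[-1,1]^n$. With $x_Q$ the centre of $Q$, put
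\[
h=\sum_{Q\in\mathcal Q_{1/\la}}\|g\|^{1/2}_{L^\infty(Q)}\psi(\la(x-x_Q)),\qquad f=\chi\Big(\frac D{C_1\la}\Big)\frac gh,
\]
where $g/h=0$ if $h=0$. Then $|g/h|\le|g|^{1/2}$. With \eqref{PP} we get $\|f\|_{2q}+\|h\|_{2q}\lesssim1$. Both functions are in $L^2$ and have spectrum in $B(0,C\la)$. If $C_1$ is large, then $\mathcal P(fh)=\mathcal Pg=g$.

Consider the two sets of data
\[
u_0=0,\qquad\tau_0^\pm=\delta(\pm fE'+hE)\cos8x_1.
\]
Bernstein's inequality for $f$ and $h$ gives $\|\tau_0^\pm\|_P\lesssim\la^{\frac n{2q}-\frac nP}\le\la^{2\sigma_0}$. Also $X_0\lesssim\delta$, so both solutions are global. We omit the sign until Step 4. Since $d_j=0$ unless $j\in\{2,3\}$, the bounds \eqref{aj}, \eqref{N} and \eqref{apriori} give
\begin{equation}\label{second}
X\lesssim\delta,\qquad\sum_j\cN_j+\sum_{j\ne2,3}a_j\lesssim\delta^2.
\end{equation}

\emph{Step 2: the high frequencies.} Let $(u^L,\tau^L)$ solve the linearized system with the same data, and let $u^\sharp=\sum_{k\ge-1}u_k$. For $j=2,3$ we use \eqref{duh}, \eqref{Gfix} and the bound
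\[
\|\theta_j(t)-\theta_j(0)\|_{2q}\lesssim\cN_j+\sqrt t\,\|v_j\|_{L^2(L^\infty)}a_j.
\]
The other blocks of the linear solution vanish. Hence \eqref{second} gives
\begin{equation}\label{approx}
\|\nabla(u^\sharp-u^L)\|_{L^1(L^{2q})}\lesssim\delta^2,\qquad\|(\tau-\tau^L)(t)\|_{2q}\lesssim\delta^2(1+\sqrt t).
\end{equation}

The map $\tau_0\mapsto(\nabla u^L,\tau^L)(t)$ is a Fourier multiplier. Near $|\xi|=8$, its symbol and the $\xi$-derivatives of the symbol are bounded uniformly in $t$. For the part giving $\nabla u^L$ they are $O(e^{-ct})$. The spectrum of $\tau_0$ lies within $C\la$ of $\pm8e_1$, so freezing the symbol at these two points costs a factor $\la$ in $L^{2q}$. The frozen symbol is given by the plane wave solutions, and we find
\begin{align*}
\tau^L&=\delta(\pm fE'+\zeta(t)hE)\cos8x_1+O_{L^{2q}}(\delta\la),\\
\nabla u^L&=2\delta\zeta'(t)h\cos8x_1\;e_2\otimes e_1+O_{L^{2q}}(\delta\la e^{-ct}).
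\end{align*}
Here $\zeta''+64\zeta'+32\zeta=0$, $\zeta(0)=1$ and $\zeta'(0)=0$, so $\zeta$ and $\zeta'$ decay exponentially.

A direct computation gives $F(E',e_2\otimes e_1)=E$ for every $b$. In the difference between the two signs, the terms in $h^2$ cancel. With \eqref{approx} we obtain
\begin{equation}\label{Fdiff}
F(\tau,\nabla u^\sharp)^+-F(\tau,\nabla u^\sharp)^-=4\delta^2\zeta'fh\cos^2(8x_1)\,E+O_{L^1(L^q)}(\delta^3).
\end{equation}
Applying $\mathcal P$ to the main term gives $2\delta^2\zeta'gE$.

\emph{Step 3: the low frequency source.} Let $|j-j_*|\le1$, and decompose $H_j$ as in Step 1 of Section 3.3. The terms with $k\le-2$ involve only blocks of nonpositive index. By \eqref{second}, their sum is $O(\delta^4)$ in $L^1(Y_j)$.

The terms with $k\ge-1$ have $|l-k|\le1$. Those coming from $u\cdot\nabla u$ and $u\cdot\nabla\tau$ are divergences, so by \eqref{Phigh} their sum is $O(\la\delta^2)$ in $L^1(L^q)$. Consequently
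\begin{equation}\label{Hj}
H_j=\big(0,-\cA\ddj F(\tau,\nabla u^\sharp)\big)+O_{L^1(Y_j)}(\delta^4)+O_{L^1(L^q)}(\delta^3).
\end{equation}
Both error terms can be taken with spectrum in $2^j\operatorname{supp}\varphi$.

\emph{Step 4: the lower bound.} Put $z_0=(0,\cA(gE))$ and
\[
z=\mathcal P(w^+-w^-)-2\delta^2\big(\G(t)z_0-\zeta(t)z_0\big).
\]
Then $z(0)=0$. In $(\partial_t-A(D))z$ the main terms cancel, by \eqref{Fdiff} and \eqref{Hj}. There remain the errors in those formulas and $-2\delta^2\zeta A(D)z_0$, which is $O(\la\delta^2)$ in $L^1(L^q)$. Duhamel's formula, \eqref{G2}, \eqref{Gm} with $m=q$, and H\"older's inequality on $J$ give
\[
\|\nabla z\|_{L^1(J;L^\infty)}\lesssim N^{-\frac12}\delta^4+N^{-1+\frac1q}\delta^3\lesssim N^{-0.965}.
\]
On the other hand, Lemma \ref{ex} gives
\[
\delta^2\|\cL g\|_{L^1(J;L^\infty)}\gtrsim\delta^2\la^{3\ep}N^{-\frac12-\frac1{2q}}\gtrsim N^{-0.96}.
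\]
The velocity part of $z_0$ is zero. Hence $\|\nabla\mathcal P(u^+-u^-)\|_{L^1(J;L^\infty)}\gtrsim N^{-0.96}$ for small $\la$. Since $\mathcal P$ is bounded on $L^\infty$, one of the two signs has the required property.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{sharp}}

Divide $[R,2R]$ into $N$ intervals $J_i$ of equal length, and let $(u^{(i)},\tau^{(i)})$ be the solutions given by Lemma \ref{piece}. Set
\[
(\bar u,\bar\tau)=\sum_{i=1}^N(u^{(i)},\tau^{(i)})(t,x-iLe_1).
\]
Keep $\la$ fixed and let $L\to\infty$. The pair $(\bar u,\bar\tau)$ stays bounded in $C([0,2R];H^4)$. It solves \eqref{m} up to products of different summands, and these tend to zero in $C([0,2R];H^3)$.

Let $(u,\tau)$ be the exact solution with data $(0,\bar\tau(0))$, and put $y=\|(u-\bar u,\tau-\bar\tau)\|^2_{H^3}$. In the $H^3$ energy estimate, the viscosity absorbs the terms containing $\|\nabla(u-\bar u)\|_{H^3}$. We get
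\[
y'\le C(y+y^2)+o(1),\qquad y(0)=0,
\]
with $C$ independent of $L$. So for large $L$ the solution is smooth on $[0,2R]$, and $y\to0$ uniformly there.

We have $H^3\subset W^{1,\infty}$, and $\|\nabla\bar u(t)\|_\infty\to\max_i\|\nabla u^{(i)}(t)\|_\infty$ as $L\to\infty$. Therefore, for large $L$,
\[
\int_0^{2R}\|\nabla u\|_\infty\,dt\ge\frac12\sum_{i=1}^N\|\nabla u^{(i)}\|_{L^1(J_i;L^\infty)}\gtrsim N^{0.04},\qquad\|\tau(0)\|_P\lesssim N\la^{2\sigma_0}\le\la^{\sigma_0}.
\]
Choosing $\la$ small enough proves part (i).\qed

\end{document}
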